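\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\mathsf{Ai}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Chebyshev quadrature via dual polynomials]{Sharp thresholds for Chebyshev quadrature on infinite intervals via dual orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Chebyshev-type quadrature of degree $t$ consists of $N$ equally weighted points which reproduce the first $t$ moments of a probability measure. By an inequality of Bernstein (1937), $N$ is at least the reciprocal $B(t)$ of the outermost weight of a Gaussian quadrature rule. We prove that for the Hermite, Laguerre, and Freud weights this necessary condition is almost sufficient: for large $t$, such a quadrature exists for every $N\ge(1+e^{-ct^{1/3}})B(t)$. This determines the highest attainable degree exactly for all $N$ outside a set of density zero. In the Hermite and Laguerre cases it gives asymptotic formulas for the least number of nodes in terms of the Airy function. The proof splits the nodes of Gaussian rules into clusters. The exponentially unbalanced equations which arise are controlled through the duality of de Boor and Saff.
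\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on an interval $I$. Points $x_1,\ldots,x_N\in I$, not necessarily distinct, form a \emph{Chebyshev-type quadrature of degree $t$}, or briefly a \emph{$t$-design} of size $N$, if
\[
\frac1N\sum_{j=1}^N f(x_j)=\int f\,d\mu\qquad\text{for all polynomials $f$ with }\deg f\le t.
\]
Let $N(t)$ be the least size of a $t$-design and $t(N)$ the highest degree attainable with $N$ points. The problem of finding these numbers goes back to Chebyshev; see \cite{Ga2} for its history and \cite{SZ} for a general existence theorem.

For the uniform distribution on $[-1,1]$, Bernstein \cite{B1,B2} showed that $N(t)$ has order $t^2$. The order was later found for Jacobi weights by Kuijlaars \cite{Ku1,Ku2} and Kane \cite{Ka}, and for all doubling weights by Gilboa and Peled \cite{GP}; see also \cite{P}. These results concern bounded intervals and leave a constant factor undetermined.

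Much less is known for the classical weights on infinite intervals. Krylov \cite{Kr} and Gautschi \cite{Ga1} obtained nonexistence results for the Hermite and Laguerre weights from Bernstein's inequality, which gives an exponential lower bound for $N(t)$ here. For the normal distribution, the upper bound $N(t)\le e^{O(t)}$ was proved by Diakonikolas, Kane, Karmalkar, Lee, and Pittas \cite{DK} in their work on the hardness of learning Gaussian mixtures with equal weights. As far as we know, even the exponential growth rate of $N(t)$ has not been determined.

In this paper we solve the problem asymptotically for the measures
\begin{align*}
&(2\pi)^{-1/2}e^{-x^2/2}\,dx &&\text{on }I=\R &&\text{(Hermite case)},\\
&\mu_\alpha:=\Gamma(\alpha+1)^{-1}x^\alpha e^{-x}\,dx &&\text{on }I=[0,\infty),\ \alpha>-1 &&\text{(Laguerre case)},\\
&Z_\gamma^{-1}e^{-|x|^\gamma}\,dx &&\text{on }I=\R,\ \gamma>1 &&\text{(Freud case)}.
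\end{align*}
Let $1/B(2m-1)$ be the weight of the largest node in the $m$-point Gaussian rule of $\mu$. For symmetric $\mu$ put $B(2m):=B(2m+1)$. In the Laguerre case, let $1/B(2m)$ be the weight of the largest node in the $(m+1)$-point Gauss--Radau rule with a node at $0$. Bernstein's inequality then reads $N(t)\ge B(t)$. Our main result says that $B(t)$ is a sharp threshold.

\begin{theorem}\label{main}
In the Hermite, Laguerre, and Freud cases there are $c>0$ and $t_0$, depending only on $\mu$, such that for every $t\ge t_0$ and every integer
\[
N\ge\bigl(1+e^{-ct^{1/3}}\bigr)B(t)
\]
there is a $t$-design consisting of $N$ distinct interior points of $I$. Consequently $N(t)=(1+O(e^{-ct^{1/3}}))B(t)$, and
\[
t(N)=\max\{t:\ B(t)\le N\}
\]
for all $N$ outside a set of natural density zero.
\end{theorem}

Let $0>a_1>a_2>\ldots$ be the zeros of the Airy function $\Ai$, so that $a_1=-2.338\ldots$ and $\Ai'(a_1)^2=0.491\ldots$.

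\begin{theorem}\label{asymptotics}
In the Hermite case, as $t\to\infty$ through odd integers,
\begin{equation}\label{as-H}
N(t-1)\sim N(t)\sim 2^{1/3}\sqrt\pi\,\Ai'(a_1)^2\;t^{1/6}\exp\bigl(t+2+2^{2/3}a_1t^{1/3}\bigr).
\end{equation}
In the Laguerre case, as $t\to\infty$,
\begin{equation}\label{as-L}
N(t)\sim\frac{\Gamma(\alpha+1)\Ai'(a_1)^2}{2^{\alpha+1}}\;t^{-\alpha-1/3}\exp\bigl(2t+2\alpha+4+2a_1t^{1/3}\bigr).
\end{equation}
\end{theorem}

We also show that designs for the normal distribution in any fixed dimension need only polynomially more points than in dimension one; see Corollary \ref{higher-dim}.

As in \cite{B2,Ku1}, we perturb a quadrature rule until its weights are multiples of $1/N$. To reach Bernstein's bound, however, we must stay very close to a Gaussian rule and represent its outermost node by a single point. The other nodes are split into clusters, whose centers and variances have to solve a nonlinear system. The weights in this system range over exponentially many scales.

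Here we borrow the main idea of Andraus, Hermann, and Voit \cite{AHV}. They invert matrices with off-diagonal entries such as $-(z_i-z_j)^{-2}$, where the $z_i$ are zeros of a classical orthogonal polynomial, by passing to the dual orthogonal polynomials of de Boor and Saff \cite{BS}. The point is that the dual Christoffel numbers are very simple; in the Hermite case they are all equal. Matrices of the same kind appear when our system is linearized. After rescaling, the original weights cancel from them and only the dual weights remain. All our estimates therefore lose only powers of $t$. On the other hand, the relative rounding errors are of size $e^{-ct^{1/3}}$, because of the gap $a_1-a_2$ at the soft edge.

Section 2 reviews Gaussian rules and Bernstein's bound. Section 3 recalls the duality and isolates three conditions on $\mu$. In Section 4 we prove a splitting theorem for general quadrature rules, and in Section 5 we deduce Theorem \ref{main} from the three conditions. These are verified in Sections 6 and 7, where Theorem \ref{asymptotics} is proved as well.

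\section{Gaussian rules and Bernstein's bound}

Throughout, either $\mu$ is a symmetric probability measure on $I=\R$ with infinite support and finite moments, or $\mu=\mu_\alpha$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and refer to \cite{Sz} for the standard facts below. The orthonormal polynomials with positive leading coefficients satisfy
\[
xp_k=b_{k+1}p_{k+1}+d_kp_k+b_kp_{k-1},\qquad p_0=1,\quad p_{-1}=0,
\]
and $P_k:=b_1\cdots b_k\,p_k$ is monic. Let $J_m$ be the Jacobi matrix with diagonal $d_0,\ldots,d_{m-1}$ and off-diagonal $b_1,\ldots,b_{m-1}$. Its eigenvalues are the zeros $z_{1,m}<\ldots<z_{m,m}$ of $p_m$. With $K_m:=\sum_{k<m}p_k^2\ge1$ we have
\begin{equation}\label{point-eval}
f(x)^2\le K_m(x)\|f\|^2\qquad(x\in\R,\ \deg f<m).
\end{equation}

Let $J$ be any $n\times n$ Jacobi matrix with positive off-diagonal entries. We call its spectral measure $\nu=\sum_{i=1}^nw_i\delta_{z_i}$ with respect to the first unit vector the \emph{rule} of $J$; here $z_1<\ldots<z_n$. Put
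\[
P(x):=\prod_{i=1}^n(x-z_i),\qquad l_i(x):=\frac{P(x)}{P'(z_i)(x-z_i)},\qquad K_\nu:=\sum_{i=1}^n\frac{l_i^2}{w_i}.
\]
Then $K_\nu$ is the sum of the squares of the $n$ orthonormal polynomials of $\nu$, and $w_i=1/K_\nu(z_i)$. The rule of $J_m$ is the Gaussian rule. Hence
\[
B(2m-1)=B_m:=K_m(z_{m,m}).
\]

The $k$-th moment of a rule is the upper left entry of $J^k$. Thus, if we change the entry $d_m$ of $J_{m+1}$, the rule remains exact for $\mu$ up to degree $2m$. If we change $b_m$, it remains exact up to degree $2m-1$.

In the Laguerre case, $d_m=2m+\alpha+1$, $b_m^2=m(m+\alpha)$, and $\det J_m=(\alpha+1)\cdots(\alpha+m)$. Replacing $d_m$ by $m$ therefore makes $J_{m+1}$ singular. By interlacing, the new matrix is positive semidefinite, and its rule $\nu_0$ is the Gauss--Radau rule. Interlacing also gives $B(2m)\ge B_m$. Since $x\,\nu_0(dx)/(\alpha+1)$ is the $m$-point Gaussian rule of $\mu_{\alpha+1}$, we have
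\begin{equation}\label{radau}
B(2m)=\frac{z_{m,m}^{(\alpha+1)}\,B_m^{(\alpha+1)}}{\alpha+1},
\end{equation}
where the superscripts indicate the parameter.

The following bound is due to Bernstein for odd $t$. We include the short proof in order to cover even degrees too.

\begin{proposition}\label{bernstein}
Every $t$-design has at least $B(t)$ points.
\end{proposition}

\begin{proof}
Let $\sigma$ be the uniform distribution on a $t$-design of size $N$, and let $z$ be the largest node of the rule which defines $B(t)$. It suffices to find a polynomial $f$ with
\[
f\ge0\text{ on }I,\qquad f\ge1\text{ on }[z,\infty),\qquad\int f\,d\sigma=\frac1{B(t)},\qquad\int(x-z)f\,d\sigma\ge0.
\]
Indeed, some point $x_j$ must then satisfy $x_j\ge z$, so that $1/N\le f(x_j)/N\le1/B(t)$.

For $t=2m-1$ take $f=l_m^2$, formed with the nodes of the $m$-point Gaussian rule. For symmetric $\mu$ and $t=2m-2$ the same $f$ works, because after a reflection we may assume that $\int x^{2m-1}d\sigma\ge0$. In the Laguerre case with $t=2m$ take $f=x\,l_m^2/z$, formed with the $m$ positive nodes of $\nu_0$.
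\end{proof}

\section{De Boor--Saff duality and the dual Christoffel numbers}

Let $\nu$ be the rule of an $n\times n$ Jacobi matrix $J$. Reversing the order of the rows and columns of $J$ gives the recurrence of the dual polynomials. They are orthogonal with respect to the spectral measure $\sum_iw_i^*\delta_{z_i}$ of $J$ at the last unit vector. By \cite{BS,VZ}, see also Section 4 of \cite{AHV}, the dual Christoffel numbers $w_i^*$ are positive, have sum $1$, and satisfy
\begin{equation}\label{duality}
w_i^*=\frac{P^-(z_i)}{P'(z_i)},\qquad w_i\,w_i^*\,P'(z_i)^2=\Pi^2 .
\end{equation}
Here $P^-$ is the characteristic polynomial of the upper left $(n-1)\times(n-1)$ block of $J$, and $\Pi$ is the product of the $n-1$ entries above the diagonal. In particular,
\begin{equation}\label{key}
\frac{w_i}{w_j}\,l_j'(z_i)^2=\frac{w_j^*}{w_i^*}\cdot\frac1{(z_i-z_j)^2}\qquad(i\ne j).
\end{equation}
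For the Gaussian rule, \eqref{duality} becomes
\begin{equation}\label{dual-gauss}
\frac{P_{m-1}(x)}{P_m(x)}=\sum_{i=1}^m\frac{w_{i,m}^*}{x-z_{i,m}},\qquad K_m(z_{i,m})=w_{i,m}^*\,b_m^2\,p_m'(z_{i,m})^2 .
\end{equation}
In the classical cases one has, by \cite{VZ,AHV},
\begin{equation}\label{dual-classical}
w_{i,m}^*=\frac1m\quad\text{(Hermite)},\qquad w_{i,m}^*=\frac{z_{i,m}}{m(m+\alpha)}\quad\text{(Laguerre)}.
\end{equation}

Except in Section 4, the letter $C$ denotes constants which depend only on $\mu$ and may change from line to line. Put $M_m^2:=\sum_{k\le m}\|p_k'\|^2$, so that $\|f'\|\le M_m\|f\|$ for $\deg f\le m$.

\begin{definition}
We call $\mu$ \emph{admissible} if there are $C,c_0>0$ such that for all large $m$:
\begin{enumerate}
\item[(A1)] $M_m\le m^C$, $\;z_{m,m}\le m^C$, and $z_{m,m+1}\ge d_m+1$;
\item[(A2)] $K_m(x)\le m^CK_m(y)$ for $0\le x\le y\le z_{m,m}$;
\item[(A3)] $K_{m+1}(z_{m,m+1})\le e^{-c_0m^{1/3}}B_m$.
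\end{enumerate}
\end{definition}

Note that $z_{m,m+1}$ is the second largest zero of $p_{m+1}$. Condition (A1) provides a substitute for \eqref{dual-classical} which is not restricted to classical weights.

\begin{lemma}\label{gauss-regular}
If {\rm(A1)} holds, then for large $m$ and all $i\ne j$,
\[
m^{-C}\le b_m\le m^C,\qquad|d_m|\le m^C,\qquad w_{i,m}^*\ge m^{-C},\qquad|z_{i,m}-z_{j,m}|\ge m^{-C},
\]
and $|K_m'|\le m^CK_m$ on $\R$. In the Laguerre case also $z_{1,m}\ge m^{-C}$.
\end{lemma}

\begin{proof}
The entries of $J_{m+1}$ are bounded by its operator norm $z_{m+1,m+1}$. The coefficient of $p_{m-1}$ in $p_m'$ is $m/b_m$, so $b_m\ge m/M_m$. By \eqref{point-eval},
\begin{equation}\label{markov}
\sum_{k\le m}p_k'(x)^2\le M_m^2K_m(x).
\end{equation}
This gives $|K_m'|\le2M_mK_m$ and, with \eqref{dual-gauss}, $w_{i,m}^*\ge(b_mM_m)^{-2}$. The bound for $z_{1,m}$ now follows from \eqref{dual-classical}.

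Finally, the Gaussian rule satisfies $\|l_j\|^2=w_j$, so \eqref{point-eval} yields $l_j'(z_i)^2\le M_m^2w_j/w_i$. Both sides of \eqref{key} are thus at most $M_m^2$. Labeling $i,j$ so that $w_j^*\ge w_i^*$, we obtain $|z_i-z_j|\ge1/M_m$.
\end{proof}

\section{Splitting the nodes of a quadrature rule}

In this section $\nu=\sum_{i=1}^nw_i\delta_{z_i}$ is an arbitrary rule with $n\ge3$. We treat two situations at once. In the \emph{one-sided case} we put $E:=\{n\}$. In the \emph{symmetric case}, $\nu$ is symmetric about $0$ and $E:=\{1,n\}$. The nodes with index in $E$ will not be split. Let
\[
\eta:=\frac{w_n}{\min_{i\notin E}w_i}.
\]

\begin{definition}
Let $G\ge n$. The rule $\nu$ is \emph{$G$-regular} if the following hold:
\begin{enumerate}
\item[(R1)] $G^{-1}\le|z_i-z_j|\le G$ for $i\ne j$;
\item[(R2)] $w_i^*\ge G^{-1}$ for all $i$;
\item[(R3)] there is $x_0\in[z_1,z_n]$, with $x_0=0$ in the symmetric case, such that $w_jK_\nu(x)\le G$ for all $j$ and all $x$ in the closed interval between $x_0$ and $z_j$.
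\end{enumerate}
\end{definition}

No lower bound on the weights $w_i$ themselves is required. The next theorem is the main step of the paper.

\begin{theorem}\label{splitting}
There is an absolute constant $C_0\ge1$ with the following property. Let $\nu$ be $G$-regular, and let $N$ be a positive integer such that $\rho:=1-1/(Nw_n)$ satisfies
\begin{equation}\label{window}
G^{C_0}\eta\le\rho\le G^{-C_0}.
\end{equation}
Then there are $N$ points in $[z_1-G^{-2},z_n+G^{-2}]$, at least $2n-2$ of them distinct, whose uniform distribution has the same moments as $\nu$ up to order $2n-1$.
\end{theorem}

We prepare the proof with three lemmas. In this section $A\lesssim A'$ means $|A|\le G^CA'$ with an absolute constant $C$. As $G\ge3$, this notation absorbs numerical factors. Vectors carry the maximum norm $|\cdot|$.

The polynomials of Hermite interpolation,
\[
h_j:=\bigl(1-2l_j'(z_j)(x-z_j)\bigr)l_j^2,\qquad g_j:=(x-z_j)l_j^2\qquad(j=1,\ldots,n),
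\]
form a basis of the space $\mathcal P$ of polynomials of degree at most $2n-1$. They satisfy $h_j(z_i)=g_j'(z_i)=\delta_{ij}$ and $h_j'(z_i)=g_j(z_i)=0$. We measure linear functionals $\lambda$ on $\mathcal P$ in the relative norm
\[
\|\lambda\|_*:=\max_j\frac{\max(|\lambda h_j|,|\lambda g_j|)}{w_j}.
\]

\begin{lemma}\label{local}
Let $U_i:=\{x\in\mathbb C:|x-z_i|\le G^{-2}\}$. For all $i,j$ and $f\in\{h_j,g_j\}$,
\[
w_i\max_{U_i}|f|\lesssim w_j\qquad\text{and}\qquad w_if''(z_i)\lesssim w_j .
\]
\end{lemma}

\begin{proof}
Let $x\in U_i$. By (R1),
\[
|l_i(x)|=\prod_{k\ne i}\Bigl|1+\frac{x-z_i}{z_i-z_k}\Bigr|\le(1+G^{-1})^n\le e.
\]
For $j\ne i$ we have $|x-z_i|\le|x-z_j|$ and
\[
l_j(x)=l_i(x)\,\frac{P'(z_i)}{P'(z_j)}\cdot\frac{x-z_i}{x-z_j}.
\]
Hence \eqref{duality} and (R2) give $w_i|l_j(x)|^2\le e^2w_jw_j^*/w_i^*\le e^2Gw_j$. Since $|l_j'(z_j)|\le G^2$ and $|x-z_j|\le G+1$, the first claim follows. The second one follows from Cauchy's estimate.
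\end{proof}

For $\eps,\xi,s\in\R^n$ consider the functional
\[
L(\eps,\xi,s)f:=\sum_{i=1}^nw_i\bigl(\eps_if(z_i)+\xi_if'(z_i)+s_if''(z_i)\bigr).
\]
It is the first-order change of $\int f\,d\nu$ when the $i$-th weight is multiplied by $1+\eps_i$ and the $i$-th node is replaced by a cluster with mean $z_i+\xi_i$ and variance $2s_i$.

In the one-sided case let $Y$ be the space of pairs $(\xi,s)$ with $s_n=0$, and let $X$ be the space of functionals on $\mathcal P$ which vanish on constants. In the symmetric case we require in addition that elements of $Y$ satisfy $\xi_{n+1-i}=-\xi_i$ and $s_{n+1-i}=s_i$, and that elements of $X$ vanish on odd polynomials. In both cases, $s_i=0$ for $i\in E$ and $(\xi,s)\in Y$.

\begin{lemma}\label{inverse}
The map $L_0(\xi,s):=L(0,\xi,s)$ is a bijection from $Y$ onto $X$, and $|(\xi,s)|\lesssim\|L_0(\xi,s)\|_*$ on $Y$.
\end{lemma}

\begin{proof}
Clearly $L_0Y\subset X$. Both spaces have dimension $2n-1$ in the one-sided case and $n-1$ in the symmetric case. It thus suffices to prove the estimate.

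Put $\lambda:=L_0(\xi,s)$, fix $i<n$, and define $F\in\mathcal P$ by
\[
F(x):=\int_{x_0}^xl_i(y)l_n(y)\,dy.
\]
Then $F'$ vanishes at all nodes, $F''$ vanishes at all nodes other than $z_i$ and $z_n$, and $F''(z_i)=l_n'(z_i)$. As $s_n=0$, we obtain from \eqref{key}, (R1), and (R2) that
\[
|\lambda F|=w_i\,|s_i\,l_n'(z_i)|\ge G^{-3/2}\sqrt{w_iw_n}\,|s_i|.
\]
On the other hand, $|l_il_n|\le\sqrt{w_iw_n}\,K_\nu$ on $\R$, so (R3) and (R1) give $w_j|F(z_j)|\le G^2\sqrt{w_iw_n}$ for all $j$. Since $F=\sum_jF(z_j)h_j$, it follows that
\[
|\lambda F|\le G^3\sqrt{w_iw_n}\,\|\lambda\|_*.
\]
Hence $|s|\le G^{9/2}\|\lambda\|_*$. The bound for $\xi$ now follows from Lemma \ref{local} and the identity $\lambda g_j=w_j\xi_j+\sum_iw_is_ig_j''(z_i)$.
\end{proof}

Variances must be nonnegative. The next lemma supplies a direction in which all the required variances increase while the moments stay fixed to first order.

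\begin{lemma}\label{direction}
There are $\kappa>0$, $\bar\eps\in\R^n$, and $(\bar\xi,\bar s)\in Y$ with
\[
L(\bar\eps,\bar\xi,\bar s)=0,\qquad\bar s_i=\kappa\ \ (i\notin E),\qquad\bar\eps_i=-1\ \ (i\in E),
\]
such that $\kappa^{-1}\lesssim1$ and $|(\bar\eps,\bar\xi,\bar s)|\lesssim1$. In the symmetric case $\bar\eps_{n+1-i}=\bar\eps_i$.
\end{lemma}

\begin{proof}
Testing with $h_j$ and $g_j$ shows that $L(\eps,\xi,s)=0$ is equivalent to
\begin{equation}\label{response}
\eps_j=-\sum_i\frac{w_i}{w_j}h_j''(z_i)s_i,\qquad\xi_j=-\sum_i\frac{w_i}{w_j}g_j''(z_i)s_i\qquad(j=1,\ldots,n).
\end{equation}
Since $l_n'(z_n)>0$, we have for $i<n$ that
\[
h_n''(z_i)=2\bigl(1+2l_n'(z_n)(z_n-z_i)\bigr)l_n'(z_i)^2\ge2l_n'(z_i)^2.
\]
Define $\kappa^{-1}:=\sum_{i\notin E}(w_i/w_n)h_n''(z_i)$. Then $\kappa^{-1}\ge2G^{-3}$ by \eqref{key}, and $\kappa^{-1}\lesssim1$ by Lemma \ref{local}. Now let $\bar s_i=\kappa$ for $i\notin E$ and $\bar s_i=0$ for $i\in E$, and define $\bar\eps,\bar\xi$ by \eqref{response}. Then $\bar\eps_n=-1$, and the bounds follow from Lemma \ref{local}. In the symmetric case the symmetries of $\bar\eps$ and $\bar\xi$ hold because $\bar s$ determines these vectors uniquely.
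\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
We first choose the sizes of the clusters. Since $\sum_iw_i\bar\eps_i=0$, the numbers $Nw_i(1+\rho\bar\eps_i)$ have sum $N$. They equal $1$ for $i\in E$. Put
\[
N_i:=\lfloor Nw_i(1+\rho\bar\eps_i)\rfloor,\qquad\eps_i:=\frac{N_i}{Nw_i}-1,\qquad N_0:=N-\sum_{i=1}^nN_i\in[0,n].
\]
As $1/N\le w_n$, we have $Nw_i\ge1/\eta$ for $i\notin E$. Hence $|\eps-\rho\bar\eps|\le\eta$. If $C_0$ is large, we also get $N_i\ge2$ for $i\notin E$.

The $N_0$ remaining points are placed at $x_0$. The total rounding error is the functional
\[
\lambda_0:=L(\eps-\rho\bar\eps,0,0)+\frac{N_0}N\delta_{x_0},
\]
which lies in $X$. We have $h_j(x_0),g_j(x_0)\lesssim l_j(x_0)^2\le w_jK_\nu(x_0)$. By (R3) this gives $\|\delta_{x_0}\|_*\lesssim1/w_i$ for every $i$. Taking $i\notin E$, we conclude that
\begin{equation}\label{rounding}
\|\lambda_0\|_*\lesssim\eta.
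\end{equation}

Next we describe the clusters. Put $\theta_i:=2\lfloor N_i/2\rfloor/N_i\in[2/3,1]$ for $i\notin E$ and $\theta_i:=1$ for $i\in E$. Let
\[
A_if(y,s):=(1-\theta_i)f(y)+\frac{\theta_i}2\Bigl(f\bigl(y+\sqrt{2s/\theta_i}\bigr)+f\bigl(y-\sqrt{2s/\theta_i}\bigr)\Bigr).
\]
This is a polynomial in $y$ and $s$ of the form $f(y)+sf''(y)+O(s^2)$. For real $y$ it is the average of $f$ over $N_i$ real points, provided that $s>0$ if $i\notin E$ and $s=0$ if $i\in E$. For $v=(\eps',\xi,s)$ define
\[
\Phi(v)f:=\sum_{i=1}^nw_i\bigl((1+\eps_i')A_if(z_i+\xi_i,s_i)-f(z_i)\bigr).
\]
We have to find $(\xi,s)\in Y$ with $s_i>0$ for $i\notin E$ such that
\begin{equation}\label{goal}
\Phi(\eps,\xi,s)+\frac{N_0}N\delta_{x_0}=0\qquad\text{on }\mathcal P.
\end{equation}

For complex $v$ with $|v|\le G^{-7}$, all points of the $i$-th cluster lie in $U_i$. Hence $\|\Phi(v)\|_*\lesssim1$ on this polydisc by Lemma \ref{local}. Moreover, $\Phi$ is a polynomial map in $3n\le3G$ variables with $\Phi(0)=0$ and derivative $L$ at $0$. By Cauchy's estimates, $\Psi:=\Phi-L$ therefore satisfies
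\begin{equation}\label{quadratic}
\|\Psi(v)-\Psi(v')\|_*\lesssim\max(|v|,|v'|)\,|v-v'|\qquad\text{for }|v|,|v'|\le\tfrac12G^{-7}.
\end{equation}
Also $\Psi(\eps,\xi,s)\in X$ for $(\xi,s)\in Y$.

Write $(\xi,s)=\rho(\bar\xi,\bar s)+y$ with $y\in Y$. By Lemmas \ref{inverse} and \ref{direction}, equation \eqref{goal} is equivalent to
\[
y=T(y):=-L_0^{-1}\Bigl(\lambda_0+\Psi\bigl(\eps,\rho(\bar\xi,\bar s)+y\bigr)\Bigr).
\]
Consider the ball $|y|\le\kappa\rho/2$ in $Y$. There the argument of $\Psi$ has norm $\lesssim\rho$, so \eqref{quadratic} applies if $C_0$ is large. By Lemma \ref{inverse}, \eqref{rounding}, and \eqref{quadratic},
\[
|T(y)|\lesssim\eta+\rho^2,\qquad|T(y)-T(y')|\lesssim\rho\,|y-y'|
\]
on this ball. By \eqref{window} we have $\eta+\rho^2\le2G^{-C_0}\rho$, and we know that $\kappa^{-1}\lesssim1$. Hence, for a sufficiently large absolute constant $C_0$, the map $T$ is a contraction of the ball into itself.

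Its fixed point solves \eqref{goal} and satisfies $s_i\ge\kappa\rho/2>0$ for $i\notin E$. The clusters lie in the disjoint discs $U_i$, and those with $i\notin E$ contain at least two distinct points. This gives at least $2n-2$ distinct points.
\end{proof}

\begin{remark}
For the Gaussian rule in the Hermite case, the map $s\mapsto\eps$ in \eqref{response} can be described explicitly. By \cite{AHV}, the orthonormal dual polynomials satisfy $Q_k(z_i)=p_{n-1-k}(z_i)/p_{n-1}(z_i)$. For $f\in\mathcal P$ the residues of $fp_{n-1-k}/p_n^3$ add up to zero. Evaluating them with Hermite's differential equation shows that $Q_0\mapsto0$ and
\[
Q_k\mapsto(2n-k)Q_k+2\sqrt{(n-k)(n-k+1)}\,Q_{k-2}\qquad(1\le k\le n-1),
\]
where $Q_{-1}=0$. Thus the dual polynomials triangularize this map, and its eigenvalues are integers. This is the counterpart of the diagonalization of the inverse covariance matrices in \cite{AHV}. We do not use it below, as we also need rules which are not classical.
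\end{remark}

\section{Designs of every size above the threshold}

In this section we prove the following result.

\begin{theorem}\label{general}
The conclusions of Theorem \ref{main} hold for every admissible $\mu$.
\end{theorem}

Theorem \ref{splitting} only yields sizes close to $1/w_n$. We therefore let the outermost weight vary continuously by modifying the last row and column of $J_{m+1}$, a standard device in the theory of quadrature; see \cite{Go}. Let $\mu$ be admissible and $m$ large. For $u\in[0,1]$ let $J(u)$ be obtained from $J_{m+1}$ by replacing $b_m$ and $d_m$ with $b$ and $d$, where
\begin{align*}
&\text{(a)}\quad b=\sqrt u\,b_m,\quad d=d_m&&\text{if }t=2m-1,\\
&\text{(b)}\quad b=b_m,\quad d=m+u(m+\alpha+1)&&\text{if }t=2m\text{ and }\mu=\mu_\alpha.
\end{align*}
In both cases $J(1)=J_{m+1}$. For $u>0$ let $\nu_u$ be the rule of $J(u)$. It has $n=m+1$ nodes and is exact for $\mu$ up to degree $t$. For symmetric $\mu$ it is symmetric, and we use the symmetric case of Section 4. For $\mu=\mu_\alpha$ we use the one-sided case. Let $R(u)$ be the reciprocal of the weight of its largest node. Then $R$ is continuous on $(0,1]$ and $R(1)=B_{m+1}$.

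\begin{lemma}\label{family}
For $0<u\le1$ the rule $\nu_u$ is $G$-regular with $G=m^Cu^{-2}$, and
\[
\eta\le m^Cu^{-1}e^{-c_0m^{1/3}},\qquad R(u)\le\exp\bigl(m^C\sqrt u\bigr)B(t).
\]
In the Laguerre case its smallest node is at least $G^{-1}$.
\end{lemma}

\begin{proof}
Let $z_i,w_i,w_i^*$ refer to $\nu_u$, and abbreviate $\zeta_j:=z_{j,m}$ and $\omega_j:=w_{j,m}^*$. The $\zeta_j$ strictly interlace the $z_i$.

We first locate the nodes. The matrix $J(u)$ is a convex combination of $J(0)$ and $J(1)$. In case (a), $J(0)=J_m\oplus(d_m)$, so all nodes lie in $[z_{1,m+1},z_{m+1,m+1}]$. In case (b), $0\le J(0)\le J(1)$ as quadratic forms, so they lie in $[uz_{1,m+1},z_{m+1,m+1}]$. By Lemma \ref{gauss-regular} this proves the last assertion and the upper bound in (R1).

The characteristic polynomial of $J(u)$ is $(x-d)P_m-b^2P_{m-1}$. By \eqref{dual-gauss}, the nodes are thus the zeros of
\[
\varphi(x):=x-d-b^2\sum_{j=1}^m\frac{\omega_j}{x-\zeta_j},
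\]
and $w_i^*=1/\varphi'(z_i)$ by \eqref{duality}. Let $\zeta_j$ be a pole nearest to $z_i$. By Lemma \ref{gauss-regular} all other poles have distance at least $m^{-C}$ from $z_i$. Hence $\varphi(z_i)=0$ implies $b^2\omega_j/|z_i-\zeta_j|\le m^C$. As $b^2\omega_j\ge um^{-C}$, we obtain
\[
\min_j|z_i-\zeta_j|\ge um^{-C}.
\]
By interlacing this gives the lower bound in (R1). It also gives $\varphi'(z_i)\le m^Cu^{-2}$, which is (R2).

The orthonormal polynomials of $\nu_u$ are $p_0,\ldots,p_{m-1}$ and $(b_m/b)p_m$. Therefore
\begin{equation}\label{kernel}
K_{m+1}\le K_{\nu_u}=K_m+(b_m/b)^2p_m^2\le u^{-1}K_{m+1}.
\end{equation}
Since $w_j=1/K_{\nu_u}(z_j)$, condition (A2) yields (R3), with $x_0=0$ in the symmetric case and $x_0=z_1$ in the Laguerre case.

To bound $\eta$, we claim that the second largest node is at most $x^*:=z_{m,m+1}$. In case (b) this follows from $J(u)\le J(1)$. In case (a), both numbers lie in $(\zeta_{m-1},\zeta_m)$, where $\varphi$ is increasing. As $x^*$ is a zero of $\varphi$ for $u=1$, we have $\varphi(x^*)=(1-u)(x^*-d_m)\ge0$ by (A1), and the claim follows. Now \eqref{kernel}, (A2), and (A3) give
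\[
1/w_i\le u^{-1}m^CK_{m+1}(x^*)\le u^{-1}m^Ce^{-c_0m^{1/3}}B_m\qquad(i\notin E).
\]
Moreover $1/w_n\ge K_m(z_n)\ge B_m$, because $K_m$ increases to the right of $\zeta_m$. This proves the bound for $\eta$.

Finally we estimate $R(u)$. In case (a) the largest eigenvalue of $J(0)$ is $\zeta_m\ge d_m+1$, so that $0\le z_n-\zeta_m\le\sqrt u\,b_m$. The equation $\varphi(z_n)=0$ reads $(z_n-d_m)b_mp_m(z_n)=b^2p_{m-1}(z_n)$. Hence \eqref{kernel} gives $R(u)\le(1+ub_m^2)K_m(z_n)$, while $B(t)=K_m(\zeta_m)$. In case (b) we have $R(u)=K_{m+1}(z_n)$ and $B(t)=K_{m+1}(z)$, where $z$ is the largest eigenvalue of $J(0)$, and $|z_n-z|\le u(m+\alpha+1)$. In both cases the assertion follows from the bound on the logarithmic derivative of $K_m$ or $K_{m+1}$ in Lemma \ref{gauss-regular}.
\end{proof}

The following observation is well known; see for instance \cite{Ku1}.

\begin{lemma}\label{distinct}
If a $t$-design in the interior of $I$ contains at least $t$ distinct points, then there is a $t$-design of the same size which consists of distinct interior points.
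\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_t$ be distinct. The Jacobian determinant of the first $t$ power sums with respect to these points is a nonzero multiple of a Vandermonde determinant. Near the given design, the moment equations therefore define $x_1,\ldots,x_t$ as analytic functions of the remaining points. If $x_i=x_j$ with $i\le t<j$, then $\partial x_i/\partial x_j=-1$ there. Hence no difference of two points vanishes identically, and a generic small change of the free points separates all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For symmetric $\mu$ it suffices to consider odd $t$, since $B(2m)=B(2m+1)$. We are then in case (a) or (b) with $m=\lceil t/2\rceil$. Put
\[
\rho_0:=e^{-c_0m^{1/3}/2},\qquad u_0:=\rho_0^{1/(5C_0)}.
\]
For $u\in[u_0,1]$, Lemma \ref{family} gives $G^{C_0}\le m^C\rho_0^{-2/5}$ and $\eta\le m^C\rho_0^{9/5}$. Thus $\rho=\rho_0$ satisfies \eqref{window} for all these rules if $m$ is large.

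If $R(u_0)\le(1-\rho_0)N\le B_{m+1}$, then $R(u)=(1-\rho_0)N$ for some $u\in[u_0,1]$, and Theorem \ref{splitting} applies to $\nu_u$. For $u=1$ the parameter $G$ is only a power of $m$. Hence Theorem \ref{splitting} applies to $\nu_1$ whenever $\rho_0\le1-B_{m+1}/N\le m^{-C}$.

In either situation we obtain a $t$-design of size $N$ with at least $2m\ge t$ distinct points. It lies in the interior of $I$ by the last assertion of Lemma \ref{family}. By Lemma \ref{distinct} all its points can be made distinct. In view of the bound for $R(u_0)$, this covers all integers $N$ with
\begin{equation}\label{range}
\bigl(1+e^{-ct^{1/3}}\bigr)B(t)\le N\le(1+m^{-C})B(2m+1),
\end{equation}
for a suitable $c>0$ and all large $t$.

The upper end of \eqref{range} exceeds the lower end of the corresponding range for the degree $2m+1$. Moreover $B(t)\ge B_m\ge e^{c_0m^{1/3}}$ by (A3). The ranges for the degrees $t,2m+1,2m+3,\ldots$ thus cover all $N\ge(1+e^{-ct^{1/3}})B(t)$. This proves the existence statement. The formula for $N(t)$ follows from Proposition \ref{bernstein}, after decreasing $c$ if necessary.

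By Proposition \ref{bernstein} and the existence statement, the formula for $t(N)$ can fail for a large $N$ only if $B(t)\le N<(1+e^{-ct^{1/3}})B(t)$ for some $t$. The number of such $N\le x$ is at most
\[
\sum_{t:\,B(t)\le x}\bigl(1+e^{-ct^{1/3}}B(t)\bigr).
\]
This sum has $O(\log^3x)$ terms. As $\sum_te^{-ct^{1/3}}<\infty$, it is $o(x)$ by dominated convergence.
\end{proof}

\section{Asymptotic results in the Hermite case}

We now prove Theorems \ref{main} and \ref{asymptotics} for the normal distribution. Here $d_k=0$, $b_k=\sqrt k$, and $p_k'=\sqrt k\,p_{k-1}$. In our normalization the Plancherel--Rotach formula \cite[Theorem 8.22.9]{Sz} states that
\begin{equation}\label{PR-H}
e^{-x^2/4}p_m(x)=(2\pi)^{1/4}m^{-1/12}\bigl(\Ai(y)+O(m^{-2/3})\bigr),\quad x=\sqrt{4m+2}+m^{-1/6}y,
\end{equation}
uniformly for bounded complex $y$. For fixed $r$, the $r$-th largest zero of $p_m$ corresponds to $y=a_r+O(m^{-2/3})$; see also \cite[Section 6.32]{Sz}.

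\begin{proposition}\label{hermite}
The normal distribution is admissible, and for fixed $r$ and $m\to\infty$,
\begin{equation}\label{K-H}
K_m(z_{m-r+1,m})\sim\sqrt{2\pi}\,\Ai'(a_r)^2\,m^{1/6}\exp\bigl(2m+1+2a_rm^{1/3}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $z:=z_{m-r+1,m}$. By \eqref{dual-gauss} and \eqref{dual-classical}, $K_m(z)=p_m'(z)^2$. As \eqref{PR-H} holds for complex $y$, we may differentiate it and obtain
\[
p_m'(z)^2\sim\sqrt{2\pi}\,\Ai'(a_r)^2m^{1/6}e^{z^2/2}.
\]
Together with $z^2/2=2m+1+2a_rm^{1/3}+O(m^{-1/3})$ this gives \eqref{K-H}.

Condition (A3) follows from \eqref{K-H} and $a_2<a_1$. Condition (A1) holds since $\|p_k'\|^2=k$ and the two largest zeros of $p_m$ are asymptotic to $2\sqrt m$. The recurrence gives $(p_k^2+p_{k-1}^2)'=2xp_{k-1}^2$ for $k\ge1$. As $K_m$ is a sum of such pairs and possibly the constant $p_0^2$, it is nondecreasing on $[0,\infty)$. This proves (A2).
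\end{proof}

Theorem \ref{general} now yields Theorem \ref{main} in the Hermite case. Formula \eqref{as-H} follows from \eqref{K-H} with $r=1$ and $m=(t+1)/2$.

\section{Asymptotic results in the Laguerre and Freud cases}

In the Laguerre case $p_k=(-1)^k\binom{k+\alpha}k^{-1/2}L_k^{(\alpha)}$. By \cite[Theorem 8.22.8]{Sz}, for $x=4m+2\alpha+2+2^{4/3}m^{1/3}y$ and uniformly for bounded complex $y$,
\begin{equation}\label{PR-L}
e^{-x/2}L_m^{(\alpha)}(x)=(-1)^m2^{-\alpha-1/3}m^{-1/3}\bigl(\Ai(y)+O(m^{-2/3})\bigr).
\end{equation}
Again the $r$-th largest zero corresponds to $y=a_r+O(m^{-2/3})$.

\begin{proposition}\label{laguerre}
The measure $\mu_\alpha$ is admissible, and for fixed $r$ and $m\to\infty$,
\begin{equation}\label{K-L}
K_m(z_{m-r+1,m})\sim\frac{\Gamma(\alpha+1)\Ai'(a_r)^2}{(4m)^\alpha\,2^{4/3}m^{1/3}}\exp\bigl(4m+2\alpha+2+2^{4/3}a_rm^{1/3}\bigr).
\end{equation}
\end{proposition}

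\begin{proof}
By \eqref{dual-gauss} and \eqref{dual-classical}, $K_m(z)=zp_m'(z)^2$ at every zero $z$ of $p_m$. Differentiating \eqref{PR-L} and using $\binom{m+\alpha}m\sim m^\alpha/\Gamma(\alpha+1)$ gives \eqref{K-L}, and hence (A3).

The identity $(L_k^{(\alpha)})'=-\sum_{j<k}L_j^{(\alpha)}$ shows that $\|p_k'\|^2=k/(\alpha+1)$. The two largest zeros of $p_m$ are asymptotic to $4m$, while $d_m\sim2m$. Thus (A1) holds.

For (A2) we use Sonin's method \cite[Section 7.6]{Sz}. Put
\[
S(x):=K_m(x)+\sum_{k=1}^{m-1}\frac xk\,p_k'(x)^2 .
\]
The equation $xp_k''+(\alpha+1-x)p_k'+kp_k=0$ gives
\[
S'(x)=(2x-2\alpha-1)\sum_{k=1}^{m-1}\frac{p_k'(x)^2}k.
\]
Hence $K_m(x)\le S(x)\le\max(S(0),S(y))$ for $0\le x\le y$. Here $S(y)\le(1+yM_m^2)K_m(y)$ by \eqref{markov}, and $S(0)=\sum_{k<m}\binom{k+\alpha}k\le m^C\le m^CK_m(y)$. This proves (A2).
\end{proof}

Theorem \ref{general} yields Theorem \ref{main} in the Laguerre case. For $t=2m-1$, formula \eqref{as-L} follows from \eqref{K-L} with $r=1$. For $t=2m$ it follows from \eqref{radau} and \eqref{K-L} with the parameter $\alpha+1$. This completes the proof of Theorem \ref{asymptotics}.

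The two classical cases together give a result in higher dimensions.

\begin{corollary}\label{higher-dim}
Fix $D\ge1$. Let $N_D(t)$ be the least number of points in $\R^D$ whose uniform distribution integrates all polynomials of degree at most $t$ in the same way as the standard normal distribution. Then
\[
\log N_D(t)=t+2^{2/3}a_1t^{1/3}+O(\log t).
\]
\end{corollary}

\begin{proof}
Projection onto a coordinate gives $N_D(t)\ge N_1(t)$. By \eqref{as-H} it remains to prove the upper bound for $D\ge2$.

Under the normal distribution, $|x|^2/2$ has the law $\mu_{D/2-1}$ and is independent of the uniformly distributed direction $x/|x|$; here $|x|$ is the Euclidean norm. Let $(y_j)$ be a smallest $\lfloor t/2\rfloor$-design for $\mu_{D/2-1}$. By \cite{BRV} there is a spherical $t$-design $(e_k)$ on $S^{D-1}$ with $O(t^{D-1})$ points. The points $\sqrt{2y_j}\,e_k$ integrate every homogeneous polynomial of degree $q\le t$ exactly. Indeed, for odd $q$ the spherical average vanishes, and for even $q$ the radial factor $(2y)^{q/2}$ has degree at most $\lfloor t/2\rfloor$. Now apply \eqref{as-L}.
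\end{proof}

We finally turn to the Freud case, for which we quote two results. By Levin and Lubinsky \cite[Theorem 1.1 and Corollary 1.2]{LL}, for large $m$,
\begin{equation}\label{LL}
m^{-C}\le K_m(x)\,e^{-|x|^\gamma}\le m^C\qquad(|x|\le z_{m,m}).
\end{equation}
By Kriecherbauer and McLaughlin \cite{KM} there is a constant $A_\gamma>0$ such that for fixed $r$,
\begin{equation}\label{KM}
z_{m-r+1,m}=A_\gamma m^{1/\gamma}\bigl(1+(2\gamma^2)^{-1/3}a_rm^{-2/3}+o(m^{-2/3})\bigr).
\end{equation}

\begin{proposition}
The Freud measures with $\gamma>1$ are admissible.
\end{proposition}

\begin{proof}
Condition (A2) follows from \eqref{LL}. By \eqref{KM}, the difference $z_{m,m}^\gamma-z_{m,m+1}^\gamma$ is asymptotic to a positive multiple of $m^{1/3}$. With \eqref{LL} this gives (A3).

The conditions on the zeros in (A1) follow from \eqref{KM}. Put $V(x):=|x|^\gamma$ and $q:=\lceil\gamma\rceil$. Integration by parts and orthogonality give $\|p_k'\|^2=\int p_kp_k'V'\,d\mu$. By the recurrence relation we obtain
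\[
\|p_k'\|\le\|V'p_k\|\le\gamma\bigl(1+\|x^qp_k\|\bigr)\le\gamma\Bigl(1+\bigl(2\max_{j\le k+q}b_j\bigr)^q\Bigr).
\]
Since $b_j\le z_{j+1,j+1}=O(j^{1/\gamma})$, it follows that $M_m\le m^C$.
\end{proof}

By Theorem \ref{general}, the proof of Theorem \ref{main} is now complete.

\begin{remark}
For a fixed Jacobi weight the edges are hard, and neighboring Christoffel numbers are comparable. Then $\eta$ is not small and Theorem \ref{splitting} does not apply. In particular, our method does not determine the constant in Bernstein's result on $[-1,1]$.
\end{remark}

\end{document}
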